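\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem (Ferenczi--Mauduit--Moreira)}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\title{A short proof that the word entropy\\ can be computed to any precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferenczi, Mauduit and Moreira proved that the word entropy of a function $f$ can be computed, with relative error at most $\eps$, from an explicit number $N$ of values of $f$. We give a short proof, based on one counting lemma and one random choice. It needs a weaker hypothesis, and it reduces $N$ from a tower of exponentials to a single exponential.
\end{abstract}

\section{Introduction}

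Fix a finite alphabet $A$. For $w\in A^{\N}$, let $L_n(w)$ be the set of factors of $w$ of length $n$, and let $p_w(n)=|L_n(w)|$. The function $p_w$ is nondecreasing and submultiplicative, and the \emph{entropy} of $w$ is $E(w)=\lim_n\frac1n\log p_w(n)$. For $f:\N\to\mathbb R^+$, let $W(f)$ be the set of $w\in A^\N$ with $p_w(n)\le f(n)$ for all $n$, and put
\[
E_W=\sup_{w\in W(f)}E(w),\qquad E_0=\liminf_{n\to\infty}\frac{\log f(n)}{n}.
\]
The number $E_W$ is the \emph{word entropy} of $f$, introduced by Mauduit and Moreira \cite{MM17}. As in \cite{FMM}, we assume throughout that
\begin{equation}\tag{$\mathcal C^*$}
f(n+1)>f(n)\ge n+1,\qquad f(n+n')\le f(n)f(n')\qquad(n,n'\in\N).
\end{equation}
Since $0\le E_W\le E_0$, we may also assume $E_0>0$.

\subsection*{The known result}

The following is the main theorem of \cite{FMM} (Theorem 4.1 there).

\begin{known}
There is an algorithm which, given $f$ and $\eps\in(0,1)$, produces $h$ with $(1-\eps)h\le E_W\le h$. The number $h$ depends explicitly on $\eps,E_0,N,f(1),\dots,f(N)$. The integer $N$ depends explicitly on $\eps$, $E_0$ and an integer $n_0$, which is larger than an explicit function of $\eps$ and $E_0$ and satisfies
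\[
\frac{\log f(n)}n<\Big(1+\frac{E_0\,\eps}{210(4+2E_0)}\Big)E_0\qquad(n_0\le n<2n_0).
\]
\end{known}

The proof in \cite{FMM} is the only one I know of. It selects a good scale from a tower of exponentials of height greater than $210/\eps$, and a second scale beyond which $f$ grows regularly. It then finds a family of repetitions by a covering argument, prunes this family four times, and checks the bound $p_w\le f$ in four ranges of lengths. It also uses two earlier results: the inequality $E_W>E_0/2$ of \cite{MM18}, and the existence of a word in $W(f)$ of entropy $E_W$ \cite{MM17}.

\subsection*{The new statement}

For $N\ge2$, call a set $F\subset A^N$ \emph{admissible} if, for each $1\le n\le N$, the words of $F$ have altogether at most $f(n)$ distinct factors of length $n$. Let $G_F$ be the directed graph on $A^{N-1}$ in which each word of $F$ is an edge from its prefix to its suffix. Let $\rho(G_F)$ be the spectral radius of its adjacency matrix, and put
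\[
H_N=\log\max\{\rho(G_F):F\subset A^N\text{ admissible}\}.
\]
This number is obtained from $f(1),\dots,f(N)$ by a finite search.

\begin{theorem}\label{main}
Let $\eps\in(0,1)$, and let $n_0\ge1$ be any integer such that
\begin{equation}\label{hyp}
\frac{\log f(n)}n\le\Big(1+\frac{\eps}{30}\Big)E_0\qquad(n_0\le n<2n_0).
\end{equation}
Put $t=\lceil4/\eps\rceil$, $\delta=1/(6t)$, and
\[
k=\Big\lceil\frac{8n_0}{\delta}+\frac4{(\delta E_0)^2}\Big\rceil,\qquad
Q=e^{E_0k},\qquad M=\lceil4\sqrt Q\,\rceil,\qquad N=6t^2kM.
\]
Then $h=\min(H_N,E_0)$ satisfies $(1-\eps)h\le E_W\le h$. Moreover, if $E_W<(1-\eps)E_0$, then $E_W=H_N$ exactly.
\end{theorem}

Since $E_0\eps/(210(4+2E_0))<\eps/420$, every $n_0$ allowed in \cite{FMM} satisfies \eqref{hyp}. So Theorem~\ref{main} contains the theorem of \cite{FMM}. The algorithm, the weaker hypothesis, the single exponential bound for $N$ and the exactness statement are new. The proof uses no result from \cite{FMM,MM17,MM18}.

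The idea is to take a word of largest entropy among those obeying the first $N$ constraints. If it obeys all the constraints, we are done. If it does not, it has nearly as many factors of moderate length as $f$ permits. We then keep only a random subset of its factors of length $k$, which makes room below $f$ at all lengths greater than $2k$ at once. What survives is dense enough to be closed up into an infinite word of entropy nearly $E_0$.

The general plan of discarding some words and freely concatenating others that overlap in a repeated factor comes from \cite{FMM}. The simplification comes from the dichotomy just described and from the next lemma, which closes up words that are short compared with the size of their alphabet.

\section{A closing lemma}

\begin{lemma}\label{closing}
Let $\Sigma$ be an alphabet with $s$ letters, let $t\ge4$ and $M\ge1$ be integers, and let $Y\subset\Sigma^{tM}$ satisfy $|Y|>(3s^t/M)^M$. Then there is $z\in\Sigma^\N$ with
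\[
E(z)\ge\frac1t\log\frac{s^{t-2}}M
\]
such that every factor of $z$ of length $3$ occurs in a word of $Y$.
\end{lemma}

\begin{proof}
Put $b=s^{t-2}/M$. Write each word of $Y$ as $a_1y_1a_2y_2\cdots a_My_M$, with $|a_j|=2$ and $|y_j|=t-2$. Fix the most frequent value of $(a_1,\dots,a_M)$, and let $S_j\subset\Sigma^{t-2}$ be the set of values taken by $y_j$ in the corresponding words. With $P_j=|S_1|\cdots|S_j|$ and $P_0=1$, we have
\begin{equation}\label{large}
P_M\ge|Y|/s^{2M}>(3b)^M.
\end{equation}
For $1\le i<j\le M$, consider the following set of words of length $t(j-i)$:
\[
Z_{ij}=(a_{i+1}S_{i+1})\cdots(a_{j-1}S_{j-1})\;a_j\,(S_i\cap S_j).
\]
In any concatenation of words of $Z_{ij}$, two adjacent pieces $ay$ or $ya$ form a factor of a word of $Y$. This holds also where two words meet, because an element of $S_i$ can be followed by $a_{i+1}$. All pieces have length at least $2$, so every factor of length $3$ occurs in a word of $Y$.

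If $|Z_{ij}|\ge b^{j-i}$ for some $i<j$, let $z$ consist of all the finite concatenations of words of $Z_{ij}$, written one after another. Then $E(z)\ge\frac{\log|Z_{ij}|}{t(j-i)}\ge\frac1t\log b$, as required.

Suppose instead that $|Z_{ij}|<b^{j-i}$ for all $i<j$. Let $d_j=|S_j\setminus\bigcup_{i<j}S_i|$, so that $\sum_jd_j\le s^{t-2}=Mb$. Multiply the inequality $|S_j|\le d_j+\sum_{i<j}|S_i\cap S_j|$ by $P_{j-1}$. Since $P_{j-1}|S_i\cap S_j|=P_i|Z_{ij}|$, we get
\[
P_j\le d_jP_{j-1}+\sum_{i=1}^{j-1}b^{j-i}P_i\le(d_j+b)R_{j-1},
\qquad\text{where } R_j=\sum_{i=0}^jb^{j-i}P_i.
\]
Hence $R_j=P_j+bR_{j-1}\le(d_j+2b)R_{j-1}$, and $R_0=1$. By the AM--GM inequality,
\[
P_M\le R_M\le\prod_{j=1}^M(d_j+2b)\le(3b)^M,
\]
contradicting \eqref{large}.
\end{proof}

\section{Words that exceed $f$ only beyond length $N$}

From now on the parameters are those of Theorem~\ref{main}. Note that $5\le t\le5/\eps$, so $\eps/30\le\delta\le1/30$. Put $C=e^{2E_0n_0}$. Then
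\begin{equation}\label{f}
f(n)\le e^{(1+\delta)E_0n}\quad(n\ge n_0),\qquad
e^{E_0n}\le f(n)\le Ce^{(1+\delta)E_0n}\quad(n\ge0).
\end{equation}
Indeed, every $n\ge n_0$ is a sum of integers in $[n_0,2n_0)$, and $f(n)\le f(n_0)\le C$ for $n<n_0$. The lower bound follows from $f(jn)\le f(n)^j$ on letting $j\to\infty$.

The choice of $k$ gives $\frac12\delta E_0k\ge2\log C$ and $\frac12\delta E_0k\ge\sqrt k\ge\log k$. Therefore
\begin{equation}\label{Q}
Q^\delta\ge kC^2\ge k\ge48t.
\end{equation}

\begin{proposition}\label{prop}
Suppose that $w\in A^\N$ satisfies $p_w(n)\le f(n)$ for all $n\le N$, but $w\notin W(f)$. Then $E_W\ge(1-\eps)E_0$.
\end{proposition}

\begin{proof}
Call the elements of $B=L_k(w)$ \emph{blocks}. Put $\ell=tM$, so that $k\ell=\delta N$, and put $s=\lceil Q^{1-4\delta}\rceil$. By \eqref{Q},
\begin{equation}\label{s}
2\ell\le10t\sqrt Q\le Q^{1/2+\delta}\le s\le Q^{1-3\delta}.
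\end{equation}
By assumption there is $n>N$ with $p_w(n)>f(n)$. As $\lceil n/(k\ell)\rceil\le(1+\delta)n/(k\ell)$, we have
\[
e^{E_0n}\le p_w(n)\le p_w(k\ell)^{(1+\delta)n/(k\ell)},
\qquad\text{so}\qquad p_w(k\ell)\ge Q^{(1-\delta)\ell}.
\]
Since $L_{k\ell}(w)\subset B^\ell$, it follows that $s\le Q^{1-\delta}\le|B|\le f(k)\le Q^{1+\delta}$.

\medskip\noindent\emph{Step 1: discard blocks.}
Choose a subset $\Sigma\subset B$ of size $s$ uniformly at random. A given word of $L_{k\ell}(w)$ is made of $d\le\ell\le s/2$ distinct blocks, so it lies in $\Sigma^\ell$ with probability
\[
\prod_{i=0}^{d-1}\frac{s-i}{|B|-i}\ge\Big(\frac s{2|B|}\Big)^\ell.
\]
Hence we can fix $\Sigma$ so that $Y=L_{k\ell}(w)\cap\Sigma^\ell$ satisfies
\[
|Y|\ge\Big(\frac{Q^{1-\delta}s}{2Q^{1+\delta}}\Big)^\ell
\ge(sQ^{-3\delta})^{tM}=\Big(\frac{s^t}{\sqrt Q}\Big)^M>\Big(\frac{3s^t}M\Big)^M.
\]

\medskip\noindent\emph{Step 2: close up.}
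Apply Lemma~\ref{closing} to $Y$, treating the blocks of $\Sigma$ as letters. Let $x\in A^\N$ be the resulting word $z$, read over $A$. We have $p_x(kn)\ge p_z(n)$ for all $n$, and $M\le s$. Thus
\[
E(x)\ge\frac{E(z)}k\ge\Big(1-\frac3t\Big)\frac{\log s}k
\ge\Big(1-\frac3t\Big)(1-4\delta)E_0\ge\Big(1-\frac4t\Big)E_0\ge(1-\eps)E_0.
\]

\medskip\noindent\emph{Step 3: check that $x\in W(f)$.}
A factor of $x$ of length $n\le2k$ lies within three consecutive blocks, so it is a factor of $w$. Hence $p_x(n)\le p_w(n)\le f(n)$ for $n\le2k$.

A factor of length $n>2k$ has the form $u\sigma_1\cdots\sigma_jv$, where $j\ge1$, each $\sigma_i$ is in $\Sigma$, and $u,v$ are factors of $w$ of length less than $k$. There are $k$ choices for $|u|$, and each determines $j$ and $|v|$. For each choice, by \eqref{f} and \eqref{s}, the number of such words is at most
\[
f(|u|)\,f(|v|)\,s^j\le C^2e^{E_0n}\,e^{\delta E_0(|u|+|v|)}\,Q^{-3\delta j}\le C^2e^{E_0n}Q^{-\delta}.
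\]
By \eqref{Q} and \eqref{f}, $p_x(n)\le kC^2Q^{-\delta}e^{E_0n}\le e^{E_0n}\le f(n)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We use two textbook facts about a finite directed graph $G$ (see \cite[Chapter 4]{LM}). If $c_m$ is the number of walks with $m$ edges, then $c_m^{1/m}\to\rho(G)$. Also, $\rho(G)$ is the largest spectral radius of a strongly connected component of $G$. In $G_F$, the walks with $m\ge1$ edges correspond bijectively to the words of length $N-1+m$ whose factors of length $N$ all lie in $F$.

If $x\in W(f)$, then $F=L_N(x)$ is admissible and $E(x)\le\log\rho(G_F)\le H_N$. Hence $0\le E_W\le\min(H_N,E_0)=h$.

Now take an admissible $F$ and a strongly connected component of $G_F$ with spectral radius $e^{H_N}\ge1$. Some infinite walk in this component contains all its finite walks. It spells a word $w$ with $E(w)=H_N$ and $L_N(w)\subset F$, so $p_w(n)\le f(n)$ for $n\le N$.

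If $w\in W(f)$, then $E_W\ge H_N$, and so $E_W=H_N=h$. Otherwise Proposition~\ref{prop} gives $E_W\ge(1-\eps)E_0\ge(1-\eps)h$. This proves both assertions. \qed

\section{Two remarks}

\paragraph{The size of $N$.}
The algorithm of \cite{FMM} uses an integer $K>210/\eps+420/(\eps E_0)$, requires $n_0\ge K$, and reads $n_K$ values of $f$, where $n_{i+1}>\exp(KE_0n_i)$. Here, \eqref{Q} gives $N\le k^3\sqrt Q\le Q^{3/5}$, and so
\[
\log N\le E_0\Big(\frac{144\,n_0}\eps+\frac{2160}{(\eps E_0)^2}+1\Big).
\]
For $n_0\ge K$ this is less than $KE_0n_0$. Thus our $N$ is smaller than $n_1$, the first level of their tower. Both algorithms take $E_0$ and $n_0$ as input and use exhaustive search, so neither is meant to be practical.

\paragraph{Exact values.}
Suppose $E_W<E_0$, and choose $\eps$ with $E_W<(1-\eps)E_0$. An integer $n_0$ satisfying \eqref{hyp} exists, because $\frac1n\log f(n)\to E_0$ by Fekete's lemma. Theorem~\ref{main} then gives $E_W=H_N$. So for every $f$ satisfying $(\mathcal C^*)$, either $E_W=E_0$, or $e^{E_W}$ is the spectral radius of a $0$--$1$ matrix and in particular an algebraic integer.

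\end{document}
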